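\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\mathbb{H}^{\rm BMO}}
\newcommand{\BSDE}{{\rm BSDE}_\infty(T,f)}
\newcommand{\lL}{\underline{\Lambda}}
\newcommand{\uL}{\overline{\Lambda}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hb}{\widehat{b}}

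\title{Sharp Uniqueness and Explosion Estimates\\ for Singular Backward SDEs with State Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study backward SDEs which explode at the first zero of an It\^o process, under the effect of a nonlinearity of order $p\in(1,2]$ in the martingale integrand. Lise and Touzi constructed a minimal solution and obtained uniqueness for concave drivers. We replace concavity by a condition along rays, measured by a slowly varying modulus $\omega$, and we determine exactly which moduli guarantee uniqueness. The criterion is $\int^\infty\omega(s)\frac{ds}{s}=\infty$ for $p<2$, and $\int^\infty\omega(s)\frac{ds}{s\log s}=\infty$ for $p=2$. In particular, uniqueness fails under the assumptions of the existence theorem alone. We also sharpen that theorem: we obtain the optimal explosion constants, and weighted BMO estimates for the optimal range of exponents. For $p<2$ we identify the exact explosion rate, whose constant is random, and we show that the corresponding statement is false for $p=2$.
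\end{abstract}

\section{Introduction}

A non-degenerate diffusion can be kept inside a domain only by a drift which is unbounded near the boundary. The value function of such a control problem therefore solves a Hamilton--Jacobi equation with infinite boundary values. The model case, due to Lasry and Lions \cite{LL}, is
\begin{equation}\label{HJ}
-\tfrac12\Delta u+\tfrac1p|\nabla u|^p+\lambda u=h\ \text{ in } D,\qquad u(x)\to+\infty\ \text{ as } x\to\partial D,
\end{equation}
with $1<p\le2$. For bounded $h$ and smooth bounded $D$ there is exactly one solution. It grows like $\mathrm{dist}(x,\partial D)^{-r}$, where $r=\frac{2-p}{p-1}$, if $p<2$, and logarithmically if $p=2$.

Lise and Touzi \cite{LT} recently gave a path-dependent version of this theory. The distance to the boundary becomes an It\^o process $\delta$, with first zero $T$, and \eqref{HJ} becomes
\begin{equation}\label{bsde}
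dY_t=-f_t(Y_t,Z_t)\,dt+Z_t\cdot dW_t,\quad t<T,\qquad Y_t\to+\infty\ \text{ as } t\uparrow T\ \text{ on }\{T<\infty\}.
\end{equation}
Here $f$ is decreasing in $y$ and lies, up to lower order terms, between $-k_0|z|^p$ and $-k_1|z|^p$. Their main theorem provides a minimal solution, two-sided bounds on $Y$, and a bounded mean oscillation (BMO) estimate for $Z\delta^{r+\gamma}$ under an integrability hypothesis on $\delta$. They verify this hypothesis for $\gamma>\frac12$ and Markov exit times. They obtain the exact rate of explosion when their two bounds have the same deterministic constant, and uniqueness when $f$ is concave in $z$.

Our principal result describes what uniqueness requires. For a differentiable Hamiltonian $H=-f$, we assume the natural Lipschitz bound of order $|z|^{p-1}$ and
\begin{equation}\label{radial-intro}
z\cdot\nabla_zH-H\ \ge\ \omega(|z|)\,|z|^p-L(1+|y|),
\end{equation}
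where $\omega$ is non-increasing and slowly varying. Concave drivers satisfy these conditions with a constant $\omega$. So do non-concave homogeneous drivers and Isaacs-type drivers. We prove that uniqueness holds throughout the class defined by $\omega$ \emph{if and only if}
\[
\int^\infty\omega(s)\,\frac{ds}{s}=\infty\quad(1<p<2),\qquad\qquad \int^\infty\omega(s)\,\frac{ds}{s\log s}=\infty\quad(p=2).
\]
We also show that the Lipschitz bound cannot be weakened to the quadratic one of \cite{LT} when $p<2$. The logarithm at $p=2$ comes from a path-dependent construction in which $Z$ is very large during very short time intervals.

Our second set of results improves the main theorem of \cite{LT}. We make assumptions on $\delta$ only near zero. We obtain the optimal constants in the two-sided bounds, and the BMO estimate near the constraint for every $\gamma>0$, with no additional hypothesis. For $p<2$, we show that $Y_t\delta_t^r$ converges to an explicit random constant as soon as the leading coefficient of the problem converges along almost every path. This fails for $p=2$.

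Several of our tools are classical. The deterministic barriers are those of \cite{LL,LT}, and the comparison argument follows Briand and Confortola \cite{BC}. The weighted estimate for $Z$ starts from a computation of Popier \cite{Pop}, who studied explosions caused by the $y$ variable; see also \cite{LT}. Comparing one solution with a multiple of another goes back to \cite{LL} and, for backward SDEs, to Briand and Hu \cite{BH}. The quantity $z\cdot\nabla_zH-H$ is familiar from maximum principles for quasilinear equations, see Barles and Murat \cite{BM}. Uniqueness for non-convex quadratic backward SDEs with a finite terminal value is studied by Briand and Richou \cite{BR} and by Fan, Hu and Tang \cite{FHT}. For extensions of \eqref{HJ} we refer to Porretta and V\'eron \cite{PV}, Armstrong and Tran \cite{AT}, and Leonori and Porretta \cite{LP}. Pointwise gradient bounds, a central tool for such equations, are not available here. We use instead a multiplier which varies with $\delta$, and barriers whose coefficient is a power of a martingale.

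Section \ref{sec:framework} sets up the problem and Section \ref{sec:main} states the results. The positive results are proved in Section \ref{sec:proofs}, and the counterexamples are constructed in Section \ref{sec:counter}.

\section{General framework}\label{sec:framework}

\subsection{Notations}

Let $W$ be a $d$-dimensional Brownian motion, $(\mathcal F_t)$ its completed filtration, and $\E_t=\E[\,\cdot\,|\mathcal F_t]$. Assumptions on processes are understood $d\P\otimes dt$-a.e. For a stopping time $\tau$, the space $\BMO_\tau$ consists of the progressively measurable $\beta$ such that $\E_S\int_S^\tau|\beta_t|^2dt$ is bounded, uniformly over stopping times $S\le\tau$. The letter $C$ denotes a positive deterministic constant which may vary, and $a\asymp b$ means $a/C\le b\le Ca$.

We use two published results.
\begin{itemize}
\item \cite[Theorem 2.3]{Kob}. Let $f$ be continuous in $(y,z)$ with $|f|\le C(1+|y|+|z|^2)$. The backward SDE with driver $f$, a bounded stopping time as horizon and a bounded terminal value has a solution with $Y$ bounded.
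\item \cite[Theorems 2.3 and 3.1]{Kaz}. If $\beta\in\BMO_\tau$, the stochastic exponential $\mathcal E$ of $\int_0^{\cdot\wedge\tau}\beta\cdot dW$ is a uniformly integrable martingale. Moreover $\E_t[(\mathcal E_\tau/\mathcal E_t)^{q'}]\le C$ for some $q'>1$ and $C$ which depend only on a bound for the BMO norm.
\end{itemize}

\subsection{The path-dependent setting}

Consider an It\^o process and its hitting times,
\[
\delta_t=\delta_0+\int_0^t\Xi_s\,ds+\int_0^tU_s\cdot dW_s,\quad\delta_0>0,\qquad T_\eta=\inf\{t\ge0:\delta_t\le\eta\},\qquad T=T_0 .
\]

\begin{assumption}\label{A1}
There are positive constants $\bar\eta,L_\Xi,\sigma_0,\sigma_1$ such that $|\Xi_t|\le L_\Xi$ and $\sigma_0\le|U_t|\le\sigma_1$ on $\{t<T,\ \delta_t\le\bar\eta\}$.
\end{assumption}

\begin{assumption}\label{A2}
The driver $f$ is progressively measurable and continuous in $(y,z)$. For some $p\in(1,2]$ and positive constants $C_f,\lambda_0,\lambda_1,k_0,k_1,\vartheta$:
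\begin{itemize}
\item[] (A2.i)\quad $|f_t(y,z)-f_t(y,z')|\le C_f(1+|z|+|z'|)|z-z'|$;
\item[] (A2.ii)\quad $(y-y')\big(f_t(y,z)-f_t(y',z)\big)\le-\lambda_0|y-y'|^2$;
\item[] (A2.iii)\quad $-k_0|z|^p-\lambda_1|y|-\vartheta\le f_t(y,z)\le-k_1|z|^p+\lambda_1|y|+\vartheta$.
\end{itemize}
\end{assumption}

These are the assumptions of \cite{LT}, without the conditions imposed there on $\Xi$ and $U$ outside the layer $\{0<\delta\le\bar\eta\}$.

Set $r=\frac{2-p}{p-1}$ and $\eta_0=\frac14(\bar\eta\wedge1)$. Fix a non-increasing $C^2$ function $\Phi:(0,\infty)\to[1,\infty)$ which is constant on $[2\eta_0,\infty)$ and satisfies, on $(0,\eta_0]$,
\[
\Phi(x)=x^{-r}\ \text{ if } p<2,\qquad \Phi(x)=-\log x\ \text{ if } p=2 .
\]
Let $c_p=r$ for $p<2$ and $c_2=1$, and define the decreasing function
\[
\Lambda(\kappa)=c_p^{-1}\big(2(p-1)\kappa\big)^{-\frac1{p-1}},\qquad\kappa>0 .
\]
On $(0,\eta_0]$ we have $|\Phi'|=c_px^{-r-1}$ and, for every $\kappa>0$,
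\begin{equation}\label{Phi}
\tfrac12\Phi''=\kappa\,\Lambda(\kappa)^{p-1}|\Phi'|^p,\qquad|\Phi'|^{p-1}\asymp\frac1x,\qquad x|\Phi'|\le C\Phi .
\end{equation}
Moreover $\Phi=o(|\Phi'|)$ as $x\to0$, and $x|\Phi'|=r\Phi$ if $p<2$. We put
\[
\lL=\Lambda(k_0\sigma_0^{p-2}),\qquad\uL=\Lambda(k_1\sigma_1^{p-2}).
\]

To describe the explosion path by path, we fix \emph{envelopes} $H^0,H^1$ of $f$. These are progressively measurable functions of $z$, positively homogeneous of degree $p$ and uniformly Lipschitz on the unit sphere, such that $k_1|z|^p\le H^1_t(z)\le H^0_t(z)\le k_0|z|^p$ and
\begin{equation}\label{env}
-H^0_t(z)-\lambda_1|y|-\vartheta\le f_t(y,z)\le-H^1_t(z)+\lambda_1|y|+\vartheta .
\end{equation}
This is no restriction, since $H^i_t(z)=k_i|z|^p$ is always a possible choice. On $\{\delta_t\le\bar\eta\}$ we set
\[
\kappa^i_t=\frac{H^i_t(-U_t)}{|U_t|^2},\qquad\Lambda^i_t=\Lambda(\kappa^i_t)\in[\lL,\uL],\qquad i=0,1 .
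\]
Elsewhere we set $\Lambda^0_t=\uL$ and $\Lambda^1_t=\lL$.

\section{Main results}\label{sec:main}

\subsection{Singular solutions}

A continuous adapted process $Y$ is a \emph{subsolution} on a stochastic interval $[\tau,\tau')$ if, for some progressively measurable $Z$ with locally square integrable paths,
\[
Y_t+\int_\tau^tf_s(Y_s,Z_s)\,ds-\int_\tau^tZ_s\cdot dW_s
\]
is non-decreasing on that interval. It is a \emph{supersolution} if this process is non-increasing. Thus an It\^o process with drift $b$ is a subsolution when $b+f(Y,Z)\ge0$. We call $Y$ \emph{locally bounded} if it is bounded on $[0,T_\eta]$ for each $\eta>0$. We say that it \emph{explodes} if $Y_{T_\eta}\to+\infty$ on $\{T<\infty\}$ as $\eta\to0$.

\begin{definition}\label{def}
A solution of $\BSDE$ is a pair $(Y,Z)$ satisfying the equation in \eqref{bsde} on $[0,T)$, such that $Y$ is locally bounded, is bounded from below, and explodes.
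\end{definition}

\begin{rmk}
This is \cite[Definition 3.1]{LT} with the lower bound made explicit. In \cite[Remark 3.4]{LT} that bound is deduced from a comparison argument which itself requires it. It cannot be omitted, even for concave drivers.

Indeed, let $X$ be a planar Brownian motion started at $0$, let $\delta=\frac12(1-|X|^2)$, and fix a unit vector $e$. The Poisson kernel gives a process $Y=-\log\frac{1-|X|^2}{|X-e|^2}$ with
\[
dY=\tfrac12|Z|^2dt+Z\cdot dW,\qquad|Z|=1/\delta,\qquad|Y|\le\log(2/\delta).
\]
So $Y$ solves the equation with $f_t=-k_t|z|^2-y$, where $k_t=\frac12-\delta_t^2Y_t\in[\frac18,\frac78]$. It is locally bounded, and it explodes because $X_T\ne e$ a.s. But it is unbounded from below, so it differs from the solution given by Theorem \ref{thm:exist}.
\end{rmk}

\subsection{Existence and explosion estimates}

\begin{theorem}[Existence and estimates]\label{thm:exist}
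Let Assumptions \ref{A1} and \ref{A2} hold.

{\rm(i)} $\BSDE$ has a minimal solution $Y^{\min}$ and a maximal solution $Y^{\max}$. For each $\eps\in(0,1)$ there is a constant $c_\eps$ such that every solution satisfies
\begin{equation}\label{bounds}
(1-\eps)\,\lL\,\Phi(\delta_t)-c_\eps\ \le\ Y_t\ \le\ (1+\eps)\,\uL\,\Phi(\delta_t)+c_\eps,\qquad t<T .
\end{equation}

{\rm(ii)} Every solution satisfies $Z\delta^{r+\gamma}\one_{\{\delta\le R\}}\in\BMO_T$ for all $\gamma>0$ and $R<\bar\eta$.
\end{theorem}

\begin{rmk}
Both parts are optimal. If $|U|\equiv\sigma_i$ and $f=-k_i|z|^p-y$, then \eqref{bounds} gives $Y/\Phi(\delta)\to\Lambda(k_i\sigma_i^{p-2})$, so $\lL$ and $\uL$ are attained. For $p<2$, each of them improves the corresponding constant of \cite[Theorem 3.6]{LT} by the factor $(\sigma_1/\sigma_0)^{p/(p-1)}$.

Part (ii) fails for $\gamma=0$. Take $\delta=\delta_0+W^1$ and $f_t=-k_t|z|^p-y+h_t$, where $k=(\frac12\Phi''-\Phi)/|\Phi'|^p$ and $h=0$ when $\delta$ is small, and $k=1$, $h=|\Phi'|^p+\Phi-\frac12\Phi''$ otherwise. Then $Y=\Phi(\delta)$ is a solution and $|Z|\delta^r=c_p/\delta$ near zero. The Green function of $\delta$ is $2(\delta_0\wedge x)$, so $\E\int_0^T\delta_t^{-2}\one_{\{\delta_t\le R\}}dt=\infty$.
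\end{rmk}

\begin{theorem}[Explosion rate]\label{thm:rate}
Let Assumptions \ref{A1} and \ref{A2} hold.

{\rm(i)} If $p<2$, every solution satisfies, a.s.\ on $\{T<\infty\}$,
\begin{equation}\label{rate}
\liminf_{t\uparrow T}\Lambda^0_t\ \le\ \liminf_{t\uparrow T}\frac{Y_t}{\Phi(\delta_t)}\ \le\ \limsup_{t\uparrow T}\frac{Y_t}{\Phi(\delta_t)}\ \le\ \limsup_{t\uparrow T}\Lambda^1_t .
\end{equation}
In particular, $Y_t\delta_t^r\to\Lambda(\kappa)$ on the event where $\kappa^0_t$ and $\kappa^1_t$ tend to a common random limit $\kappa$.

{\rm(ii)} For $p=2$ there are data, with $\delta$ a Brownian motion and $f_t=-k_tz^2-y$, for which \eqref{rate} fails with positive probability.
\end{theorem}

\begin{example}
Let $T$ be the exit time from a bounded $C^2$ domain $D$ of a diffusion $X$ with bounded drift and continuous, uniformly elliptic diffusion matrix $\Sigma$. Let $p<2$, and let $f$ satisfy Assumption \ref{A2} with $k_0=k_1=k$. If $n$ denotes the unit normal, then
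\[
Y_t\,\mathrm{dist}(X_t,\partial D)^r\longrightarrow\Lambda\big(k\,|\Sigma^\top n|^{p-2}(X_T)\big)\qquad\text{as } t\uparrow T .
\]
The rate in \cite[Corollary 3.8]{LT} requires $\sigma_0=\sigma_1$, that is, a constant $|\Sigma^\top n|$.
\end{example}

\subsection{Uniqueness without concavity}

A \emph{modulus} is a non-increasing $C^1$ function $\omega:[0,\infty)\to(0,\infty)$ such that $s\omega'(s)/\omega(s)\to0$ as $s\to\infty$. In particular $s^{p-1}\omega(s)$ is eventually increasing and tends to infinity. We set
\[
I_p(\omega)=\int_2^\infty\omega(s)\,\frac{ds}s\quad\text{if } p<2,\qquad I_2(\omega)=\int_2^\infty\omega(s)\,\frac{ds}{s\log s}.
\]

\begin{assumption}\label{A3}
There are a constant $L$ and a modulus $\omega$ such that, for all $y,z,z'$ and $\theta\in(0,1)$:
\begin{itemize}
\item[] (A3.i)\quad $|f_t(y,z)-f_t(y,z')|\le L\big(1+|y|^{1/p}+|z|+|z'|\big)^{p-1}|z-z'|$;
\item[] (A3.ii)\quad $f_t(y,\theta z)-\theta f_t(y,z)\ge(1-\theta)\big[\theta\,\omega(|z|)|z|^p-L(1+|y|)\big]$.
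\end{itemize}
\end{assumption}

For $p=2$, (A3.i) is already contained in (A2.i). If $H=-f$ is $C^1$ in $z$, then (A3.ii) is equivalent to \eqref{radial-intro}. To see this, let $\theta\to1$ in one direction, and integrate the derivative of $s\mapsto H(y,sz)/s$ over $[\theta,1]$ in the other.

\begin{theorem}[Uniqueness]\label{thm:unique}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold, with $I_p(\omega)=\infty$. Then $\BSDE$ has a unique solution.
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $d=2$ and $\delta=\delta_0+W^1$.

{\rm(i)} Let $p\in(1,2]$ and let $\omega$ be a modulus with $I_p(\omega)<\infty$. There is a driver satisfying Assumptions \ref{A2} and \ref{A3}, with this modulus, for which $Y^{\min}\ne Y^{\max}$.

{\rm(ii)} Let $p\in(1,2)$. There is a driver satisfying Assumption \ref{A2}, and {\rm(A3.ii)} with a constant modulus, for which $Y^{\min}\ne Y^{\max}$.
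\end{theorem}

For instance, a modulus equal to $(\log s)^{-a}$ at infinity, with $a>0$, guarantees uniqueness exactly when $p<2$ and $a\le1$. For $p=2$, the modulus $(\log\log s)^{-a}$ does so exactly when $a\le1$.

The next lemma shows that Theorem \ref{thm:unique} contains \cite[Theorem 3.9]{LT}. No concavity in $y$ is needed.

\begin{lemma}
Under Assumption \ref{A2}, if $f$ is concave in $z$, then Assumption \ref{A3} holds with a constant modulus.
\end{lemma}

\begin{proof}
Let $\rho=1+|y|^{1/p}+|z|+|z'|$. The concave function $f_t(y,\cdot)$ is bounded by $C\rho^p$ on the ball of radius $2\rho$. Hence it is $C\rho^{p-1}$-Lipschitz on the ball of radius $\rho$, which is (A3.i).

Next let $a=(k_1/2k_0)^{1/(p-1)}$ and $G(\theta)=f_t(y,\theta z)-\theta f_t(y,z)$. By (A2.iii),
\[
G(\theta)\ge\tfrac12\theta k_1|z|^p-2(\lambda_1|y|+\vartheta)\qquad\text{for }\theta\le a .
\]
Since $G$ is concave and $G(1)=0$, we have $G(\theta)\ge\frac{1-\theta}{1-a}G(a)$ for $\theta\in[a,1]$. Thus (A3.ii) holds with $\omega\equiv ak_1/2$.
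\end{proof}

\begin{example}
Assumption \ref{A3} is preserved by suprema and infima of families with common constants. Hence uniqueness holds for Isaacs drivers $f=\sup_\alpha\inf_\beta f^{\alpha,\beta}$, where the $f^{\alpha,\beta}$ form a countable family, are concave in $z$, and satisfy Assumption \ref{A2} uniformly. It also holds for $f_t=-H_t(z)-\lambda y+h_t$, where $h$ is bounded and $H_t\asymp|z|^p$ is homogeneous of degree $p$ and uniformly Lipschitz on the sphere. Indeed $\theta H(z)-H(\theta z)\ge(p-1)\theta(1-\theta)H(z)$.
\end{example}

\begin{rmk}
The example in Theorem \ref{thm:sharp}(i) is Markovian for $p<2$ and path-dependent for $p=2$. We do not determine the threshold at $p=2$ within the smaller class of Markovian data. Nor do we address the ergodic limit discussed in \cite{LT}.
\end{rmk}

\section{Estimates and well-posedness}\label{sec:proofs}

Assumptions \ref{A1} and \ref{A2} are in force throughout this section.

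\subsection{Comparison and stability}

\begin{lemma}\label{lem:comp}
{\rm(i)} On $[\tau,\tau')$, let $Y$ be a bounded subsolution and $Y'$ a supersolution bounded from below. If $\liminf_{t\uparrow\tau'}(Y_t-Y'_t)\le0$ on $\{\tau<\tau'<\infty\}$, then $Y\le Y'$ on $[\tau,\tau')$.

{\rm(ii)} Let $\tau\le n$, and let $Y,Y'$ solve the equation on $[0,\tau]$ and be bounded by $M$. Then $|Y_t-Y'_t|\le C\,\E_t[|Y_\tau-Y'_\tau|^q]^{1/q}$ for $t\le\tau$, where $C$ and $q$ depend only on $n$, $M$ and the constants in Assumption \ref{A2}.
\end{lemma}

\begin{proof}
Consider first a stochastic interval contained in $[0,n]$ on which $Y$ and $Y'$ are bounded. There $|f(Y,Z)|\le C(1+|Z|^2)$, and similarly for $Y'$. For $K$ large, It\^o's formula shows that $e^{KY}$ and $e^{-KY'}$ grow, up to local martingales, at rates at least $|Z|^2/C-C$ and $|Z'|^2/C-C$. These processes are bounded, so $Z$ and $Z'$ are in BMO on that interval. By (A2.i), so is
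\[
\beta=\frac{f(Y',Z)-f(Y',Z')}{|Z-Z'|^2}\,(Z-Z')\,\one_{\{Z\ne Z'\}} .
\]
Extend $\beta$ by zero. Let $\mathbb Q$ be the equivalent measure under which $W^\beta=W-\int\beta\,dt$ is a Brownian motion. By (A2.ii), $D=Y-Y'$ satisfies on that interval
\begin{equation}\label{lin}
dD\ge\lambda_0D\,dt+(Z-Z')\cdot dW^\beta\qquad\text{while } D>0 .
\end{equation}

(i) Fix $\eps>0$ and let
\[
S=\inf\{t\in[\tau,\tau'):D_t\ge2\eps\},\qquad S'=\inf\{t\in[S,\tau'):D_t\le\eps\},
\]
with $\inf\emptyset=\infty$. On $\{S<\infty\}$, the terminal condition gives $S'<\tau'$ unless $\tau'=\infty$. Between $S$ and $S'$ we have $Y'\le Y$, so both processes are bounded. By \eqref{lin}, $e^{-\lambda_0t}D_t$ is a $\mathbb Q$-submartingale between $S\wedge n$ and $S'\wedge n$. Hence $2\eps\le D_S\le\eps+Ce^{-\lambda_0(n-S)}$ on $\{S\le n\}$, with $C$ independent of $n$. Letting $n\to\infty$ gives $S=\infty$ a.s.

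(ii) By Tanaka's formula and (A2.ii), $|D|$ is a $\mathbb Q$-submartingale on $[0,\tau]$. The claim follows from H\"older's inequality and the bound on $\E_t[(\mathcal E_\tau/\mathcal E_t)^{q'}]$ recalled in Section \ref{sec:framework}.
\end{proof}

\subsection{Barriers with a random coefficient}

Let $\Gamma$ be $\mathcal F_T$-measurable with values in $[\lL,\uL]$. Given $\eps\in(0,1)$, $q>1$, $c>0$ and $\eta\in[0,\eta_0]$, define
\[
A^\pm_t=(1\pm\eps)\,\E_t[\Gamma^{\pm q}]^{\pm1/q},\qquad w^{\pm,\eta}_t=A^\pm_t\,\Phi(\delta_t\mp\eta)\pm c .
\]

\begin{proposition}\label{prop:barrier}
For each $\eps\in(0,1)$ there are $q$ and $c$ such that the following holds for all stopping times $\tau\le T$, all $\eta\in[0,\eta_0]$, and all $\Gamma$ as above, with $\Gamma$ deterministic if $p=2$.

{\rm(a)} Suppose that $\Lambda^1_t\le\Gamma$ for a.e.\ $t\in[\tau,T)$, a.s. Then $w^{+,\eta}$ is a supersolution on $[\tau\wedge T_\eta,T_\eta)$. Every locally bounded subsolution is at most $w^{+,0}$ on $[\tau,T)$.

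{\rm(b)} Suppose that $\Lambda^0_t\ge\Gamma$ for a.e.\ $t\in[\tau,T)$, a.s. Then $w^{-,\eta}$ is a subsolution on $[\tau,T)$. Every exploding supersolution which is bounded from below is at least $w^{-,0}$ on $[\tau,T)$.
\end{proposition}

\begin{proof}
We use upper signs and $i=1$ for (a), lower signs and $i=0$ for (b). Write $A=A^\pm$, $w=w^{\pm,\eta}$ and $x=\delta_t\mp\eta$. The process $A$ is bounded and bounded away from zero, uniformly in $q$. Martingale representation and It\^o's formula give
\[
dA=\frac{1\mp q}{2}\,\frac{|V|^2}{A}\,dt+V\cdot dW
\]
for some $V$, with $V=0$ if $p=2$. Hence $dw=b\,dt+z\cdot dW$, where
\[
z=A\Phi'U+\Phi V,\qquad b=\tfrac12A\Phi''|U|^2+A\Phi'\Xi+\Phi'\,U\cdot V+\frac{1\mp q}{2A}\,\Phi|V|^2 ,
\]
and $\Phi$ and its derivatives are evaluated at $x$. These derivatives vanish unless $\delta_t\le\bar\eta$. We must show that $J:=\pm(b+f(w,z))\le0$. By (A2.ii) and \eqref{env},
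\[
J\le\pm\big(b-H^i(z)\big)+\lambda_1A\Phi+\vartheta-\lambda_0c .
\]

If $x\ge\eta_0$, then $\Phi,\Phi',\Phi''$ are bounded and $\Phi\ge1$. Thus
\[
J\le C(1+|V|^2)-\frac{q-1}{C}|V|^2-\lambda_0c ,
\]
which is non-positive for $q$ and $c$ large.

Now let $x\le\eta_0$. Conditioning the hypothesis on $\mathcal F_t$ gives $A^+\ge(1+\eps)\Lambda^1$ in case (a) and $A^-\le(1-\eps)\Lambda^0$ in case (b), for a.e.\ $t\in[\tau,T)$. By \eqref{Phi} and homogeneity, there is $\nu>0$, depending on $\eps$ but not on $q$, such that
\[
\pm\Big(\tfrac12A\Phi''|U|^2-H^i(A\Phi'U)\Big)=\pm A\kappa^i|U|^2|\Phi'|^p\big((\Lambda^i)^{p-1}-A^{p-1}\big)\le-2\nu|\Phi'|^p .
\]
It remains to control the terms containing $V$, which occur only for $p<2$. Put $v=x|V|$. Since $x|\Phi'|=r\Phi$ and $|\Phi'|^{p-1}\asymp1/x$, we have
\begin{gather*}
|H^i(z)-H^i(A\Phi'U)|\le C\big(|\Phi'|^{p-1}\Phi|V|+\Phi^p|V|^p\big)\le C|\Phi'|^p(v+v^p),\\
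|\Phi'\,U\cdot V|\le C|\Phi'|^pv,\qquad\Phi|V|^2\asymp|\Phi'|^pv^2 .
\end{gather*}
Therefore
\[
J\le|\Phi'|^p\Big(-2\nu+C(v+v^p)-\frac{q-1}{C}v^2\Big)+C|\Phi'|-\lambda_0c .
\]
For $q$ large the bracket is at most $-\nu$ for all $v\ge0$. As $p>1$, we then get $J\le0$ for $c$ large.

Finally, let $\eta>0$. The process $w^{+,\eta}$ is bounded from below and tends to $+\infty$ at $T_\eta$ on $\{0<T_\eta<\infty\}$, while $w^{-,\eta}$ is bounded. The two comparison statements follow from Lemma \ref{lem:comp}(i) by letting $\eta\to0$.
\end{proof}

\subsection{Existence and estimates}

\begin{proof}[Proof of Theorem \ref{thm:exist}{\rm(i)}]
Proposition \ref{prop:barrier} with $\tau=0$, and with $\Gamma=\uL$ in (a) and $\Gamma=\lL$ in (b), gives \eqref{bounds}. Denote by $w^-\le w^+$ the corresponding barriers for $\eps=\frac12$ and $\eta=0$.

Let $\tau_n=T_{1/n}\wedge n$. Let $Y^{n,\pm}$ be the bounded solution on $[0,\tau_n]$ with terminal value $w^\pm_{\tau_n}$. By comparison $w^-\le Y^{n,\pm}\le w^+$. Hence, by comparison again, $Y^{n,-}$ increases and $Y^{n,+}$ decreases with $n$.

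Fix $m$. The variables $Y^{n,\pm}_{\tau_m}$ converge boundedly as $n\to\infty$. By Lemma \ref{lem:comp}(ii), $Y^{n,\pm}$ converges on $[0,\tau_m]$ to the bounded solution whose terminal value is this limit. These solutions are consistent in $m$. They define solutions $Y^{\min}$ and $Y^{\max}$ of the equation on $[0,T)$. Both lie between $w^-$ and $w^+$, so they satisfy Definition \ref{def}.

A locally bounded subsolution lies below $w^+$, and hence below every $Y^{n,+}$. The symmetric argument applies to supersolutions. We obtain
\begin{equation}\label{extremal}
\underline Y\le Y^{\max}\qquad\text{and}\qquad Y^{\min}\le\overline Y
\end{equation}
for every locally bounded subsolution $\underline Y$, and every locally bounded, exploding supersolution $\overline Y$ which is bounded from below. In particular $Y^{\min}$ and $Y^{\max}$ are extremal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}{\rm(ii)}]
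We may assume $\gamma\le1$. Choose $c_0$ such that $0\le\bar Y:=Y+c_0\le C\Phi(\delta)$. Let $\chi$ be a smooth cut-off, equal to $1$ on $(0,R]$ and to $0$ on $[R',\infty)$, where $R<R'<\bar\eta$. Put $v(x)=\chi(x)x^{r+\gamma}$. The process $X=\bar Yv(\delta)$ is bounded and non-negative, and $X^2$ has drift
\[
|vZ+\bar Yv'U|^2+2X\Big(-vf(Y,Z)+v'\,U\cdot Z+\bar Y\big(v'\Xi+\tfrac12v''|U|^2\big)\Big).
\]
By (A2.iii), $-f(Y,Z)\ge-C\Phi(\delta)$. Young's inequality and the boundedness of $\Phi(x)^2x^{2r+\gamma}$ on $(0,\bar\eta]$ show that this drift is at least
\begin{equation}\label{drift}
\tfrac12v^2|Z|^2-C\,\Phi(\delta)^2\delta^{2(r+\gamma-1)}\one_{\{\delta<\bar\eta\}}\ \ge\ \tfrac12v^2|Z|^2-C_1\,\delta^{\gamma-2}\one_{\{\delta<\bar\eta\}} .
\end{equation}

Let $K=2L_\Xi/\sigma_0^2$, and define $\psi$ by $\psi(0)=0$ and
\[
\psi'(x)=\frac2{\sigma_0^2}\int_{x\wedge\bar\eta}^{\bar\eta}e^{K(u-x)}u^{\gamma-2}\,du .
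\]
Since $\gamma>0$, we have $\int_0^{\bar\eta}u\cdot u^{\gamma-2}du<\infty$, so $\psi$ is bounded. Its derivative is non-negative and locally Lipschitz, and $\psi''=-K\psi'-2\sigma_0^{-2}x^{\gamma-2}$ on $(0,\bar\eta)$. By the It\^o--Tanaka formula, $\psi(\delta)$ has drift at most $-\delta^{\gamma-2}\one_{\{\delta<\bar\eta\}}$.

Thus the bounded process $X^2-C_1\psi(\delta)$ has drift at least $\frac12v^2|Z|^2$. Localization and monotone convergence give $\E_S\int_S^Tv(\delta_t)^2|Z_t|^2dt\le C$ for every stopping time $S\le T$.
\end{proof}

\begin{rmk}
Suppose that $\delta,\Xi,U$ are bounded up to a stopping time $\tau\le T$, and that $\E_S[\tau-S]$ is bounded uniformly over $S\le\tau$. Then one can take $\chi\equiv1$, at the price of an additive constant in \eqref{drift}. This gives $Z\delta^{r+\gamma}\in\BMO_\tau$ for all $\gamma>0$. In particular, the condition $\gamma>\frac12$ in \cite[Theorem 3.15]{LT} can be replaced by $\gamma>0$.
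\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:rate}{\rm(i)}]
Let $\Gamma_n$ be the essential supremum of $\Lambda^1_t$ over $t\in[T_{1/n},T)$, for the Lebesgue measure, with $\Gamma_n=\lL$ if this interval is empty. It is $\mathcal F_T$-measurable. Proposition \ref{prop:barrier}(a) gives
\[
Y_t\le(1+\eps)\,\E_t[\Gamma_n^q]^{1/q}\,\Phi(\delta_t)+c,\qquad T_{1/n}\le t<T .
\]
The martingale $\E_t[\Gamma_n^q]$ is continuous and equals $\Gamma_n^q$ at time $T$. Hence $\limsup_{t\uparrow T}Y_t/\Phi(\delta_t)\le(1+\eps)\Gamma_n$ on $\{T<\infty\}$. Letting $\eps\to0$ and $n\to\infty$ proves the upper bound. The lower bound follows in the same way from part (b), applied to the essential infimum of $\Lambda^0$.
\end{proof}

\subsection{Uniqueness of solutions}

We multiply one solution by a factor which is close to $1$ in the interior and decreases slowly as $\delta\to0$. Condition (A3.ii) pays for this variation where $Z$ is large. A convex corrector pays for it where $Z$ is small.

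\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $(Y,Z)$ and $(Y',Z')$ be two solutions. Translating the $y$ variable only changes the constants in the assumptions. By \eqref{bounds}, we may therefore assume
\[
a_0\Phi(\delta)\le Y,\,Y'\le a_1\Phi(\delta)\qquad\text{for some } 0<a_0<a_1 .
\]
Put $\theta_*=a_0/(2a_1)$.

\medskip\noindent\underline{\it Step 1: the test process.}
Let $\chi:(0,\infty)\to[0,1]$ be smooth, equal to $1$ on $(0,\eta_0/2]$ and to $0$ on $[\eta_0,\infty)$. Put $\varpi=\chi\,\omega(|\Phi'|)$. For parameters $\alpha,\beta\in(0,1]$ with $\alpha\,\omega(0)\le a_0/2$ and $\beta a_1\le\alpha$, define the $C^2$ functions
\[
E(x)=\exp\Big(\beta\int_x^\infty\varpi\,\frac{|\Phi'|}{\Phi}\,du\Big),\qquad\Psi(x)=\alpha\int_x^\infty\varpi E\,|\Phi'|\,du .
\]
Then $E\ge1$ is non-increasing and $0\le\Psi\le\frac{a_0}2E\Phi$. The substitution $s=|\Phi'(u)|$ shows that
\[
E(0+)=\infty\quad\Longleftrightarrow\quad I_p(\omega)=\infty .
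\]
So for small $\eps>0$ there is $x_\eps$ with $\eps E(x_\eps)=1-\theta_*$, and $x_\eps\to0$ as $\eps\to0$. On $[0,T_{x_\eps}]$ define
\[
\theta=1-\eps E(\delta)\in[\theta_*,1),\qquad\widetilde Y=\theta Y+\eps\Psi(\delta)-\eps c .
\]
This process is bounded, and $\widetilde Y\le Y-\eps c$. At time $T_{x_\eps}$, when it is finite,
\[
\widetilde Y\le\Big(\theta_*a_1+\frac{a_0}2\Big)\Phi(x_\eps)=a_0\Phi(x_\eps)\le Y' .
\]
We will choose $\alpha,\beta,c$, independently of $\eps$, so that $\widetilde Y$ is a subsolution. Lemma \ref{lem:comp}(i) then gives $\widetilde Y\le Y'$ on $[0,T_{x_\eps})$. Letting $\eps\to0$ yields $Y\le Y'$, and the theorem follows by symmetry.

\medskip\noindent\underline{\it Step 2: the drift.}
Let $\zeta=\Psi'-E'Y=\Psi'\big(1-\frac{\beta Y}{\alpha\Phi}\big)$, so that $|\zeta|\le|\Psi'|$. By It\^o's formula, $\widetilde Y$ has integrand $\widetilde Z=\theta Z+\eps\zeta U$ and drift
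\[
\widetilde b=-\theta f(Y,Z)+\eps\Big(\zeta\,\Xi+\tfrac12(\Psi''-E''Y)|U|^2-E'\,U\cdot Z\Big).
\]
By (A2.ii), $f(\widetilde Y,\widetilde Z)\ge f(Y,\widetilde Z)+\eps\lambda_0c$. We compare $f(Y,\widetilde Z)$ with $f(Y,\theta Z)$ by (A3.i), and $f(Y,\theta Z)$ with $\theta f(Y,Z)$ by (A3.ii). This gives $\widetilde b+f(\widetilde Y,\widetilde Z)\ge\eps(\lambda_0c+\mathcal R)$, where
\begin{equation}\label{R}
\begin{split}
\mathcal R={}&\theta_*E\,\omega(|Z|)|Z|^p+\tfrac12(\Psi''-E''Y)|U|^2\\
&-C\Big(E\Phi+|E'||Z|+|\Psi'|\big(\Phi^{1/p}+|Z|+\eps|\Psi'|\big)^{p-1}\Big).
\end{split}
\end{equation}
The term $\zeta\,\Xi$ is included in the last one, because $\Phi\ge1$. It suffices to bound $\mathcal R$ from below, uniformly in $\eps$.

\medskip\noindent\underline{\it Step 3: near the constraint.}
Write $x=\delta_t$, $P=|\Phi'(x)|$ and $|Z|=sP$. In this step $C$ and $\nu$ do not depend on $\alpha,\beta,\eps,s$, and $o(1)$ refers to $x\to0$, uniformly in these parameters.

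Since $\omega$ is a modulus, $x\varpi'/\varpi=o(1)$. By \eqref{Phi}, $x|E'|/E\le C\beta$. Differentiating $\Psi'=\alpha\varpi E\Phi'$ and using $E'\Phi'\ge0$, we get for small $x$
\[
\Psi''\ge\tfrac12\alpha E\varpi\,\Phi'',\qquad|\Psi'|=\alpha E\varpi P,\qquad\eps|\Psi'|\le\alpha\,\omega(0)P .
\]
Differentiating $E'=\beta\varpi E\Phi'/\Phi$ and using $P/\Phi\le C/x\le CP^{p-1}$, we get
\[
|E'|\le C\beta E\varpi P^{p-1},\qquad|E''|\,Y\le C\beta E\varpi P^p .
\]
Next, $\Phi=o(P)$ and $\varpi P^{p-1}\to\infty$. Finally, $\omega$ is non-increasing and $u^{p-1}\omega(u)$ is eventually increasing, so that for small $x$
\[
\omega(sP)\,s^p\ge\varpi\,m(s),\qquad\text{where } m(s)=\min(s,s^p).
\]
Inserting these estimates in \eqref{R}, and recalling that $\Phi''\asymp P^p$, we find $\nu>0$ such that
\[
\frac{\mathcal R}{E\varpi P^p}\ \ge\ \theta_*m(s)+\nu\alpha-C\alpha\big(s^{p-1}+\alpha^{p-1}\big)-C\beta(1+s)-o(1).
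\]

Choose $s_0\in(0,1]$ with $Cs_0^{p-1}\le\nu/4$. Then choose $\alpha$ so small that $C\alpha^{p-1}\le\nu/4$ and $C\alpha\le\theta_*s_0/2$. Since $s^{p-1}\le m(s)/s_0$ for $s\ge s_0$, we obtain
\[
C\alpha\big(s^{p-1}+\alpha^{p-1}\big)\le\tfrac12\big(\theta_*m(s)+\nu\alpha\big)\qquad\text{for all } s\ge0 .
\]
As $m(s)\ge s-1$, we can next choose $\beta$ so small that $C\beta(1+s)\le\frac14(\theta_*m(s)+\nu\alpha)$ for all $s\ge0$. Hence $\mathcal R\ge0$ on $\{\delta\le x_1\}$, for some $x_1>0$ independent of $\eps$.

\medskip\noindent\underline{\it Step 4: away from the constraint.}
On $\{\delta\ge x_1\}$, the process $Y$ and the functions $\Phi$, $E$, $\Psi$ and their derivatives are bounded. The derivatives of $E$ and $\Psi$ vanish for $\delta\ge\eta_0$. Thus
\[
\mathcal R\ge\theta_*\,\omega(|Z|)|Z|^p-C(1+|Z|).
\]
The right-hand side is bounded from below, because $u^{p-1}\omega(u)\to\infty$. Taking $c$ large completes the proof.
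\end{proof}

\section{Counterexamples}\label{sec:counter}

In this section $\delta=\delta_0+W^1$, so that $T<\infty$ a.s., and $f_t(y,z)=-H_t(z)-y$. We write $\Phi$ for $\Phi(\delta_t)$, and $o(1)$ refers to $\delta_t\to0$.

\subsection{A criterion for non-uniqueness}

\begin{lemma}\label{lem:crit}
Let $f$ satisfy Assumption \ref{A2} and let $x_0>0$. Let $Y,\hY$ be It\^o processes on $[0,T)$, with drifts $b,\hb$ and integrands $Z,\hZ$. Suppose that:
\begin{itemize}
\item[{\rm(a)}] $Y\asymp\Phi$, $|\hY|\le C\Phi$, and $\hY_t-Y_t\to+\infty$ as $t\uparrow T$;
\item[{\rm(b)}] $b,\hb,Z,\hZ$ are bounded on $\{\delta>x_0\}$;
\item[{\rm(c)}] $b\le H(Z)$ and $\hb\ge H(\hZ)+\hY$ on $\{\delta\le x_0\}$.
\end{itemize}
Then $Y^{\min}\ne Y^{\max}$.
\end{lemma}

\begin{proof}
For $c$ large, $Y+c$ is a supersolution and $\hY-c$ is a subsolution. By \eqref{extremal}, $Y^{\max}-Y^{\min}\ge\hY-Y-2c$, which tends to infinity as $t\uparrow T$.
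\end{proof}

We will first construct $Y$ and $\hY$, and then fit $H$ to them. The level $x_0\le\eta_0$ is chosen last, and small. The estimates on $\{\delta\le x_0\}$ do not depend on it.

Let $\phi(s)=s^p$ on $[0,1]$, $\phi(s)=s$ on $[1,3]$, and $\phi(s)=3^{1-p}s^p$ on $[3,\infty)$. Whenever $b\asymp|Z|^p>0$ and $1\le|\hZ|/|Z|\le3$, set
\[
F_t(z)=b_t\,\phi\big(|z|/|Z_t|\big),\qquad\Delta_t=\hb_t-b_t\,|\hZ_t|/|Z_t| .
\]
Then $F(z)\asymp|z|^p$, $|\nabla F(z)|\le C|z|^{p-1}$, and $F(\theta z)\le\theta F(z)$ for $\theta\in(0,1)$. Moreover
\begin{equation}\label{fit}
F(Z)=b,\qquad\hb-F(\hZ)=\Delta .
\end{equation}

\subsection{Necessity of the integral condition}

\begin{proof}[Proof of Theorem \ref{thm:sharp}{\rm(i)}]
Let $\Theta(s)=s\int_0^s\omega(u)u^{p-2}du$. Then $0\le\Theta'(s)\le Cs^{p-1}$, and
\[
\theta\Theta(s)-\Theta(\theta s)=\theta s\int_{\theta s}^s\omega(u)u^{p-2}du\ \ge\ \theta(1-\theta)\,\omega(s)s^p .
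\]
By l'H\^opital's rule, $\Theta(s)\sim\omega(s)s^p/(p-1)$ at infinity. We take $H_t(z)=F_t(z)+\Theta(|z|)$ on $\{\delta\le x_0\}$, and $H_t(z)=|z|^p+\Theta(|z|)$ elsewhere. Assumptions \ref{A2} and \ref{A3} then hold with the modulus $\omega$.

Put $K_0=1+3^p/(p-1)$. If $|Z|\ge|\Phi'|$ and $\hY\le C\Phi$, then $\Theta(3|Z|)+\hY\le K_0\,\omega(|Z|)|Z|^p$ for small $\delta$. In view of \eqref{fit}, it suffices to construct $Y,\hY$ satisfying (a) and (b) of Lemma \ref{lem:crit} and, on $\{\delta\le x_0\}$,
\begin{equation}\label{goal}
|Z|\ge|\Phi'|,\qquad b\asymp|Z|^p,\qquad\frac{|\hZ|}{|Z|}=2+o(1),\qquad\Delta\ge K_0\,\omega(|Z|)|Z|^p .
\end{equation}

\medskip\noindent\underline{\it Case $1<p<2$.}
Take $Y=\Phi$ and $\hY=g(Y)$, where $g'(y)=2-K\int_y^\infty\omega(u)\frac{du}u$. The integral is finite because $I_p(\omega)<\infty$. For small $\delta$ we have $|Z|=|\Phi'|\ge\Phi$, $b=\frac12\Phi''\asymp|Z|^p$, and $|Z|^{2-p}=r^{2-p}\Phi$. Hence
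\[
\Delta=\tfrac12g''(Y)|Z|^2=\tfrac12Kr^{2-p}\,\omega(\Phi)\,|Z|^p\ \ge\ \tfrac12Kr^{2-p}\,\omega(|Z|)|Z|^p .
\]
So \eqref{goal} holds for $K$ large. Conditions (a) and (b) hold because $g$ is $C^2$ and $g(y)/y\to2$.

\medskip\noindent\underline{\it Case $p=2$.}
We proceed in four steps.

\smallskip\noindent{\it Step 1: a regularized modulus.}
Let $\bar w(y)=\omega(e^{y/3})$, so that $\int_1^\infty\bar w(y)\frac{dy}y<\infty$. In particular $\omega(\infty)=0$. For $y\ge1$ define
\[
w(y)=\int_0^\infty\bar w(u)\,\frac{y}{(u+y)^2}\,du .
\]
Restricting the integral to $[0,y]$ or to $[0,1]$, differentiating the kernel, and applying Fubini's theorem, we get
\begin{equation}\label{w}
w(y)\ge\tfrac12\bar w(y),\qquad w(y)\ge\frac1{Cy},\qquad y|w'|+y^2|w''|\le Cw,\qquad\int_1^\infty w(y)\,\frac{dy}y<\infty .
\end{equation}
Also $w(\infty)=0$. Write $\ell=\Phi(\delta)$. Choose a continuous function $N=N(\delta)$ with $N\ge\ell^2$ and $\omega(N)\le\ell^{-3}$.

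\smallskip\noindent{\it Step 2: the process $Y$.}
We set $Y=\rho\,\ell$, where $\rho$ takes values in $[1,3]$, starts at $2$, and is frozen while $\delta>x_0$. On $\{\delta\le x_0\}$ it alternates between two phases, beginning with a fast one:
\begin{align*}
&\text{fast phase:}&d\rho&=\frac{N^2}{\delta^2\ell}\,dt+\frac N{\delta\ell}\,dW^2&&\text{until }\rho\in\{1,3\},\\
&\text{slow phase:}&d\rho&=-\frac{\varsigma}{4\delta^2\ell}\,dt,\quad\varsigma=\mathrm{sign}(\rho-2),&&\text{until }\rho=2 .
\end{align*}
Before $T_\eta$, the duration of a complete slow phase is bounded from below. Hence the switching times do not accumulate before $T$.

On $\{\delta\le x_0\}$ we have $d\ell=\frac1{2\delta^2}dt-\frac1\delta dW^1$. Therefore
\[
\delta Z=(-\rho,N),\quad\delta^2b=\frac\rho2+N^2\quad\text{(fast)},\qquad\quad\delta Z=(-\rho,0),\quad\delta^2b=\frac\rho2-\frac\varsigma4\quad\text{(slow)} .
\]
In both phases $|Z|\ge1/\delta=|\Phi'|$ and $b\asymp|Z|^2$.

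\smallskip\noindent{\it Step 3: the process $\hY$.}
Let $\hY=G(\ell,Y)$, where
\[
G(\ell,y)=g(y)-Kw(y)\,\psi(\ell,y),\qquad g'(y)=2-K'\int_y^\infty w(u)\,\frac{du}u ,
\]
and
\[
\psi=\frac{(y-2\ell)^2}{\ell}\quad\text{(fast)},\qquad\qquad\psi=\varsigma\,(y-2\ell)\quad\text{(slow)} .
\]
The two formulas agree when $y/\ell\in\{1,2,3\}$. So $\hY$ is continuous at the switching times, and it is an It\^o process.

On the cone $\ell\le y\le3\ell$, \eqref{w} shows that the first derivatives of $w\psi$ are $O(w)$ and its second derivatives are $O(w/\ell)$. We take $K=126K_0$, and then $K'$ so large that $G_{yy}\ge w/\ell$. As $\ell\to\infty$ we have $G/y\to2$, $G_y\to2$ and $G_\ell\to0$. This gives (a) and (b). Since $\hZ=G_yZ-(G_\ell/\delta,0)$, it also gives $|\hZ|/|Z|=2+o(1)$. Finally, It\^o's formula yields
\begin{equation}\label{Delta}
\delta^2\Delta=\tfrac12G_\ell+\tfrac12G_{yy}\,\delta^2|Z|^2+\rho\,G_{y\ell}+\tfrac12G_{\ell\ell}-\delta^2b\,\Big(\frac{|\hZ|}{|Z|}-G_y\Big).
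\end{equation}

\smallskip\noindent{\it Step 4: the lower bound on $\Delta$.}
In a slow phase, $|\hZ|/|Z|=G_y+G_\ell/\rho$ and $G_\ell=2K\varsigma w$. For small $\delta$, \eqref{Delta} becomes
\[
\delta^2\Delta=\frac{\varsigma\,G_\ell}{4\rho}+O(w/\ell)=\frac{Kw}{2\rho}+O(w/\ell)\ \ge\ \frac{Kw}7=18K_0\,w .
\]
Since $|Z|\ge e^\ell\ge e^{Y/3}$, we have $\omega(|Z|)\le\bar w(Y)\le2w$. Also $\delta^2|Z|^2\le9$. So the last inequality in \eqref{goal} holds.

In a fast phase, $|\hZ|/|Z|-G_y\le|G_\ell|/N$. Using $N\ge\ell^2$ and \eqref{w}, we get for small $\delta$
\[
\delta^2\Delta\ \ge\ \frac{wN^2}{2\ell}-CwN\ \ge\ \frac{wN^2}{4\ell}\ \ge\ \frac{N^2}{C\ell^2}.
\]
On the other hand $|Z|\ge N$, so $\delta^2\omega(|Z|)|Z|^2\le\ell^{-3}(9+N^2)$. Hence \eqref{goal} holds in this phase too, provided that $x_0$ is small.
\end{proof}

\subsection{The Lipschitz condition cannot be dropped}

\begin{proof}[Proof of Theorem \ref{thm:sharp}{\rm(ii)}]
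For $\xi\in[-1,1]$, let $\rho=2+\xi$ and
\[
\psi(\xi)=\big((|\xi|-\tfrac12)^+\big)^3,\qquad h(\xi)=\rho\,(2-\psi(\xi)),\qquad j(\xi)=\sqrt\rho\,(1+\eps\xi^2).
\]
Here $\eps>0$ is so small that $j''<0$ on $[-1,1]$. Note that $h\ge\frac{15}8\rho$ and
\begin{equation}\label{hj}
\rho h'-h=-\rho^2\psi',\qquad\rho j'-\tfrac12j=2\eps\rho^{3/2}\xi .
\end{equation}
Let $\mu=\frac12r(r+1)$, so that $\frac12\Phi''=\mu\Phi/\delta^2\asymp|\Phi'|^p$ near zero. Choose $\nu>0$ with $\nu^2\max|h''|\le\mu$, and put $N=\Phi^{1/(2-p)}$.

The process $\xi$ starts at $0$ in phase I and is frozen while $\delta>x_0$. On $\{\delta\le x_0\}$ it evolves as follows, with $\varsigma=\mathrm{sign}\,\xi$:
\begin{align*}
&\text{I:}&d\xi&=N\delta^{-1}dW^2&&\text{until }|\xi|=\tfrac14,\text{ then II};\\
&\text{II:}&d\xi&=\nu\,\delta^{-1}dW^2&&\text{until }|\xi|=\tfrac18,\text{ then I, or }|\xi|=1,\text{ then III};\\
&\text{III:}&d\xi&=-\tfrac12\varsigma\mu\,\delta^{-2}dt&&\text{until }|\xi|=\tfrac34,\text{ then II}.
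\end{align*}
The coefficients are bounded before each $T_\eta$, and each phase moves $\xi$ by at least $\frac18$. So the switching times do not accumulate before $T$. The processes
\[
Y=\rho\,\Phi,\qquad\hY=h(\xi)\,\Phi-j(\xi)\sqrt\Phi
\]
satisfy (a) and (b) of Lemma \ref{lem:crit}. We now define $H$ and check (c), using a small constant $k>0$ and a large constant $K$. On $\{\delta>x_0\}$ we take $H=K|z|^p$.

\smallskip\noindent{\it Phase I.}
Take $H=K|z|^p$. Then $b=\mu\rho\Phi/\delta^2\le H(Z)$, because $|Z|\ge|\Phi'|$. In this phase $h''=0$, and $j''<0$. Thus
\[
\hb\ge\frac{\sqrt\Phi\,N^2}{C\delta^2}=\frac{\Phi^{3/2}N^p}{C\delta^2},\qquad\text{whereas}\qquad H(\hZ)+\hY\le\frac{C\,\Phi N^p}{\delta^2}.
\]
So (c) holds for small $\delta$.

\smallskip\noindent{\it Phase II.}
Here
\[
Z=\Big(\rho\Phi',\ \frac{\nu\Phi}\delta\Big),\qquad\hZ=\Big(\Big(h-\frac j{2\sqrt\Phi}\Big)\Phi',\ \frac\nu\delta\big(h'\Phi-j'\sqrt\Phi\big)\Big),
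\]
so that $|Z|\asymp|\hZ|\asymp|\Phi'|$. The drifts are $b=\mu\rho\Phi/\delta^2$ and $\hb=(\mu h+\frac12\nu^2h''+o(1))\Phi/\delta^2$. Both are comparable to $|\Phi'|^p$. By \eqref{hj},
\[
\det(Z,\hZ)=-\frac{\nu\Phi'}\delta\Big(\rho^2\psi'\,\Phi+2\eps\rho^{3/2}\xi\sqrt\Phi\Big).
\]
Since $\xi\psi'\ge0$ and $|\xi|\ge\frac18$, the unit vectors $Z/|Z|$ and $e=\hZ/|\hZ|$ are at distance at least $\Phi^{-1/2}/C$. As $|Z|^{2-p}\asymp\Phi$, it follows that $|Z|\,\big|Z-|Z|e\big|\ge|Z|^p$ for small $\delta$. Take
\[
H(z)=k|z|^p+K\min\Big\{|z|^p,\ |z|\,\big|z-|z|e\big|\Big\}.
\]
Then $H(Z)\ge K|Z|^p$ and $H(\hZ)=k|\hZ|^p$. This gives (c) for $K$ large and $k$ small.

\smallskip\noindent{\it Phase III.}
Here $|Z|=\rho|\Phi'|$ and $|\hZ|=(h+o(1))|\Phi'|$, so $1\le|\hZ|/|Z|\le3$. The drifts are
\[
b=\mu\big(\rho-\tfrac\varsigma2\big)\frac\Phi{\delta^2}\asymp|Z|^p,\qquad\hb=\mu\big(h-\tfrac\varsigma2h'+o(1)\big)\frac\Phi{\delta^2}.
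\]
By \eqref{hj}, $\Delta=\frac\mu2(\rho|\psi'|+o(1))\Phi/\delta^2$. This is at least $|\Phi'|^p/C$, because $|\xi|\ge\frac34$. Take $H=k|z|^p+F(z)$. Then (c) follows from \eqref{fit} for $k$ small.

\smallskip
In every case $H=k|z|^p+H'$, where $0\le H'\le C|z|^p$ and $H'(\theta z)\le\theta H'(z)$. Moreover $|\nabla H|\le C(1+|z|)$ a.e. Hence Assumption \ref{A2} holds, and (A3.ii) holds with $\omega\equiv(p-1)k$. Lemma \ref{lem:crit} concludes the proof.
\end{proof}

\subsection{The explosion rate in the quadratic case}

\begin{proof}[Proof of Theorem \ref{thm:rate}{\rm(ii)}]
Let $d=1$, let $\delta_0\le\eta_0^2$ be small, and put
\[
m_t=\min_{s\le t}\delta_s,\qquad S=\inf\{t\ge0:\delta_t^2\ge m_t\}\le T .
\]
Take $H_t(z)=k_tz^2$, where $k_t=\frac12$ for $t<S$ and $k_t=\frac14$ for $t\ge S$, and use the envelopes $H^0=H^1=H$. On $\{\delta\le\bar\eta\}$, the processes $\Lambda^0$ and $\Lambda^1$ equal $1$ before $S$ and $2$ afterwards.

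If $S<T$, then for some $n\ge0$ the process $\delta$ reaches $(2^{-n-1}\delta_0)^{1/2}$ after $T_{2^{-n}\delta_0}$ and before $T$. Hence, for $\delta_0$ small,
\[
\P[S<T]\le\sum_{n\ge0}(2^{1-n}\delta_0)^{1/2}<1 .
\]

Let $Y$ be a solution. Proposition \ref{prop:barrier}(b), with $\tau=S$, $\Gamma=2$ and $\eps=\frac14$, gives $Y_S\ge\frac32\log(1/\delta_S)-c$ on $\{S<T\}$. For $\eta\in(0,1)$, consider on $[0,S)$ the bounded process
\[
u=-\tfrac34\log(\delta+\eta)-\tfrac38\log(m+\eta)-c' .
\]
Its second term is non-decreasing. With $x=\delta+\eta$, it is therefore a subsolution as soon as $\frac38x^{-2}-\frac9{32}x^{-2}-u\ge0$. Before $S$ we have $m+\eta\ge\delta^2+\eta^2\ge x^2/2$, so $u\le\frac32\log(1/x)+1-c'$. The required inequality thus holds for some $c'\ge c$ independent of $\eta$.

On $\{S<T\}$ we have $m_S=\delta_S^2$, and so $u_S\le Y_S$. On $\{S=T\}$, the process $Y$ explodes at $S$. Lemma \ref{lem:comp}(i) gives $u\le Y$ on $[0,S)$. Letting $\eta\to0$ and using $m\le\delta$, we obtain
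\[
\liminf_{t\uparrow T}\frac{Y_t}{\Phi(\delta_t)}\ \ge\ \frac98\ >\ 1=\lim_{t\uparrow T}\Lambda^1_t\qquad\text{on }\{S=T\},
\]
and this event has positive probability.
\end{proof}

\end{document}
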